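\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Non-backtracking random walks mix faster: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Alon, Benjamini, Lubetzky and
Sodin for the mixing rate of a non-backtracking random walk on a regular
graph. We follow the expected value of an eigenfunction along the walk.
This gives a first-order recurrence, from which the triangle inequality
yields both the upper and the lower bound. No counting of walks, special
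polynomials, power series or determinant identities are needed.

We also give a short proof of their application: on a high-girth regular
expander with $n$ vertices, the most visited vertex of a non-backtracking
random walk of length $n$ typically receives
$(1+o(1))\frac{\log n}{\log\log n}$ visits. Our proof of the lower bound
makes no assumption on the girth.
\end{abstract}

\section{Introduction}
\subsection{Background and definitions}

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, where $d\geq3$. The
\emph{non-backtracking random walk} $X_0,X_1,\ldots$ from a vertex $u$
starts at $X_0=u$ and moves to a uniformly chosen neighbor $X_1$. For
$k\geq1$, the vertex $X_{k+1}$ is chosen uniformly among the $d-1$
neighbors of $X_k$ other than $X_{k-1}$. All non-backtracking walks of a
given length from $u$ are thus equally likely. Write
$\widetilde P^{(k)}_{uv}$ for the probability that $X_k=v$, and put
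\[
\Delta_k=\max_{u,v\in V}\Big|\widetilde P^{(k)}_{uv}-\frac1n\Big|~,
\qquad
\widetilde\rho=\limsup_{k\to\infty}\Delta_k^{1/k}~.
\]
The number $\widetilde\rho$ is the \emph{mixing rate} of the walk. The
mixing rate $\rho$ of the simple random walk is defined in the same way.

\begin{definition}
Let $d=\lambda_1\geq\ldots\geq\lambda_n$ be the eigenvalues of the
adjacency matrix $A$ of $G$. We call $G$ an \emph{$(n,d,\lambda)$-graph}
if $\lambda=\max_{i\geq2}|\lambda_i|<d$.
\end{definition}

The condition $\lambda<d$ says that $G$ is connected and not bipartite,
and in that case $\rho=\lambda/d$ (see \cite{Lovasz}). Alon, Benjamini,
Lubetzky and Sodin \cite{ABLS} found the corresponding formula for
$\widetilde\rho$. They count non-backtracking walks by a matrix
recurrence, solve it in Chebyshev polynomials, and determine the growth
of these polynomials separately inside and outside $[-1,1]$.

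Other routes to the formula are known. Kempton \cite{Kempton} computes
the spectrum of the walk on directed edges from a weighted version of
Ihara's determinant identity. Lubetzky and Peres
\cite[Proposition 3.1]{LP} bring the non-backtracking operator to block
diagonal form by a unitary change of basis. One may also start from
Grigorchuk's cogrowth identity between the generating functions of the
two walks (see \cite[Section 2]{OW}), locate the poles, and check that
the dominant ones do not cancel.

All of these routes lead to the same quadratic equation, and so does
ours. The combination $f(X_{k+1})-sf(X_k)$ used below is the standard
lift of an eigenfunction $f$ of $A$ to the directed edges, as in
\cite{LP}. Our observation is that, when $s$ is the smaller root of the
quadratic, the expectation of this one quantity controls the walk from
both sides. The rest of the spectrum of the edge walk is not needed, and
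real, complex and repeated roots are covered by the same two
inequalities.

The second result of \cite{ABLS} concerns the \emph{maximal load} of the
walk, that is, the largest number of visits it pays to one vertex. On a
high-girth expander, the maximal load after $n$ steps is asymptotically
the same as for $n$ independent uniform samples. The proof in \cite{ABLS}
computes the first two moments of the number of patterns of visits,
classifying pairs of patterns by their overlaps. Alon and Lubetzky
\cite{AL} later obtained a finer, Poisson description of the loads by a
generalized form of Brun's sieve. We replace the analysis of patterns by
a standard exponential Markov inequality for return times in one
direction, and by an induction over consecutive time intervals in the
other.

Logarithms without a base are natural. An event holds \emph{with high
probability} if its probability tends to $1$ as $n\to\infty$.

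\subsection{Main results}

Section \ref{sec:mixing} proves the main theorem of \cite{ABLS}, in the
following quantitative form.

\begin{theorem}\label{thm:rate}
Let $G$ be an $(n,d,\lambda)$-graph with $d\geq3$, and define
\[
R=\frac{1}{\sqrt{d-1}}\,\psi\Big(\frac{\lambda}{2\sqrt{d-1}}\Big)~,
\qquad\text{where}\quad
\psi(x)=\begin{cases}1&\text{if }0\leq x\leq1,\\
x+\sqrt{x^2-1}&\text{if }x\geq1.\end{cases}
\]
Then $R<1$, and for all $k\geq0$,
\begin{equation}\label{eq:main}
\Delta_k\leq(k+1)R^k
\qquad\text{and}\qquad
\Delta_k+\Delta_{k+1}\geq\frac{R^{k+1}}{3n}~.
\end{equation}
In particular, the non-backtracking random walk converges to the uniform
distribution, and $\widetilde\rho=R$.
\end{theorem}

For Ramanujan graphs, upper bounds of this shape appear in \cite{LP,NS}.
The comparison between the two walks made in \cite{ABLS} follows.

\begin{corollary}\label{cor:ratio}
Let $G$ be an $(n,d,\lambda)$-graph with $d\geq3$. If
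$\lambda\geq2\sqrt{d-1}$, then
$\frac{d}{2(d-1)}\leq\widetilde\rho/\rho\leq1$. If $\lambda<2\sqrt{d-1}$
and $d=n^{o(1)}$, then $\widetilde\rho/\rho=\frac{d}{2(d-1)}+o(1)$.
\end{corollary}

Section \ref{sec:load} treats the maximal load. The next theorem is
stated in \cite{ABLS} with the constant $10$ in place of $4$.

\begin{theorem}\label{thm:load}
Fix $d\geq3$ and $\lambda<d$, and let $G$ be an $(n,d,\lambda)$-graph of
girth $g\geq4\log_{d-1}\log n$. From any starting vertex, with high
probability, a non-backtracking random walk of length $n$ on $G$ has
maximal load $(1+o(1))\frac{\log n}{\log\log n}$.
\end{theorem}

The proofs of both theorems are self-contained. Section
\ref{sec:conclusion} has some concluding remarks. Throughout, $q=d-1$.

\section{The mixing rate of the non-backtracking walk}\label{sec:mixing}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Let $Af=\theta f$ with $|\theta|\leq\lambda$. Let $r,s\in\mathbb C$ be
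the roots of $qz^2-\theta z+1$, with $|s|\leq|r|$, so that
$\theta=q(r+s)$ and $qrs=1$. By the quadratic formula,
$|r|=\psi\big(|\theta|/(2\sqrt q)\big)/\sqrt q$. Hence $|r|\leq R$, with
equality when $|\theta|=\lambda$. Also $R<1$, because $\psi$ is strictly
increasing on $[1,\infty)$ and $\psi\big(d/(2\sqrt q)\big)=\sqrt q$.

Start the walk at $u$ and put $x_k=\E f(X_k)$. For $k\geq1$, the sum of
$f$ over the $q$ possible values of $X_{k+1}$ is
$\theta f(X_k)-f(X_{k-1})$. Therefore $qx_{k+1}=\theta x_k-x_{k-1}$, that
is,
\begin{equation}\label{eq:rec}
x_{k+1}-sx_k=r\,(x_k-sx_{k-1})~.
\end{equation}
Since $x_0=f(u)$ and $x_1=\theta f(u)/d$, we obtain
\[
x_{k+1}-sx_k=r^k\cdot\frac{qr-s}{d}\,f(u)\qquad\text{for all }k\geq0~.
\]
Now $|s|\leq|r|$ gives $(d-2)|r|\leq|qr-s|\leq d|r|$. As $d\geq3$,
\begin{equation}\label{eq:key}
\tfrac13\,|r|^{k+1}|f(u)|\;\leq\;|x_{k+1}-sx_k|\;\leq\;|r|^{k+1}|f(u)|~.
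\end{equation}

\emph{Upper bound.} By \eqref{eq:key},
$|x_{k+1}|\leq R|x_k|+R^{k+1}|f(u)|$, so by induction
$|x_k|\leq(k+1)R^k|f(u)|$. Let $f_1\equiv n^{-1/2},f_2,\ldots,f_n$ be a
real orthonormal basis of eigenfunctions of $A$. Then
$\mathbf 1_v-\frac1n=\sum_{i\geq2}f_i(v)f_i$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:expand}
\Big|\widetilde P^{(k)}_{uv}-\frac1n\Big|
=\Big|\sum_{i\geq2}f_i(v)\,\E f_i(X_k)\Big|
\leq(k+1)R^k\sum_{i\geq2}|f_i(v)f_i(u)|\leq(k+1)R^k~.
\end{equation}

\emph{Lower bound.} Take $f$ with $|\theta|=\lambda$, and choose its
scaling and the vertex $u$ so that $f(u)=\max|f|=1$. Since $f$ is
orthogonal to the constants,
$x_k=\sum_v\big(\widetilde P^{(k)}_{uv}-\frac1n\big)f(v)$, and so
$|x_k|\leq n\Delta_k$. By \eqref{eq:key},
\[
\tfrac13R^{k+1}\leq|x_{k+1}|+|x_k|\leq n(\Delta_{k+1}+\Delta_k)~.
\]
This proves \eqref{eq:main}, and taking $k$-th roots gives
$\widetilde\rho=R$.
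\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ratio}}]
If $\lambda\geq2\sqrt q$, then $R$ is a root of $qz^2-\lambda z+1$, so
$\rho/\widetilde\rho=\lambda/(dR)=(q+R^{-2})/d$. This lies between $1$
and $2q/d$, because $q^{-1/2}\leq R<1$.

If $\lambda<2\sqrt q$, then $\widetilde\rho/\rho=d/(\lambda\sqrt q)$. As
in \cite{ABLS}, we apply Nilli's theorem \cite{Nilli}: a $d$-regular
graph with two edges at distance at least $2j+2$ has
$\lambda_2\geq2\sqrt q-\frac{2\sqrt q-1}{j+1}$. When $d=n^{o(1)}$ the
diameter tends to infinity, so $\lambda=(1-o(1))2\sqrt q$, as required.
\end{proof}

\begin{remark}
The directed edge $(X_k,X_{k+1})$ also converges to the uniform
distribution. Indeed, for an edge $vy$ and $k\geq1$,
\[
q\Pr[X_k=v,\,X_{k+1}=y]=\Pr[X_k=v]-\Pr[X_{k-1}=y,\,X_k=v]~.
\]
So the maximal deviation $e_k$ of these edge probabilities from
$\frac1{nd}$ satisfies $e_k\leq(\Delta_k+e_{k-1})/q$, and hence tends to
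$0$.
\end{remark}

\section{The maximal load of the non-backtracking walk}\label{sec:load}

\noindent\textbf{Proof of Theorem \ref{thm:load}.}
Let the walk run forever, and let $\F_t$ denote its history
$(X_0,\ldots,X_t)$. The vertices of the walk do not form a Markov chain,
so we first note that it mixes given any history.

\begin{claim}\label{clm:mix}
For fixed $d\geq3$ and $\lambda<d$, there is an integer $\tau=O(\log n)$
such that
\begin{equation}\label{eq:mix}
\Big|\Pr[X_{t+\ell}=v\mid\F_t]-\frac1n\Big|\leq\frac1{n^2}
\qquad\text{for all }v\in V,\ t\geq0\text{ and }\ell\geq\tau~.
\end{equation}
\end{claim}

\begin{proof}
Since $R<1$ is fixed, it suffices to bound the left hand side by
$2(\ell+1)R^\ell$. For $t=0$ this follows from \eqref{eq:main}. For
$t\geq1$, take $f,r,s$ as in Section \ref{sec:mixing}. The numbers
$x_j=\E[f(X_{t-1+j})\mid\F_t]$ again satisfy \eqref{eq:rec}. Thus
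$|x_{j+1}|\leq R|x_j|+R^jM$, where $M=|f(X_{t-1})|+|f(X_t)|$, and by
induction $|x_{\ell+1}|\leq(\ell+1)R^\ell M$. Expanding as in
\eqref{eq:expand} gives the bound.
\end{proof}

The theorem is the combination of the next two lemmas, in which
$0<\epsilon<1$ is fixed and arbitrary, and $n$ is large.

\begin{lemma}\label{lem:upper}
Let $G$ be as in Theorem \ref{thm:load}, and let
$k=\lceil(1+\epsilon)\frac{\log n}{\log\log n}\rceil$. With high
probability, no vertex is visited more than $k$ times at the times
$1,\ldots,n$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $G$ be as in Theorem \ref{thm:load}, but of arbitrary girth, and let
$k=\lceil(1-\epsilon)\frac{\log n}{\log\log n}\rceil$. With high
probability, some vertex is visited at least $k$ times at the times
$1,\ldots,n$.
\end{lemma}

For the first lemma we show that $k$ consecutive returns to a vertex are
unlikely to fit into $n$ steps. For the second we find a vertex that is
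visited in each of $k$ prescribed time intervals.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:upper}}]
We begin with the girth estimate of \cite{ABLS}. Put
$h=\lceil g/2\rceil-1$. If $t\geq1$ and $X_t=v$, then
\begin{equation}\label{eq:return}
\Pr[X_{t+\ell}=v\mid\F_t]\leq q^{-h}\leq\frac{q}{(\log n)^2}
\qquad\text{for all }\ell\geq1~.
\end{equation}
Indeed, a return in fewer than $g$ steps is impossible. If $\ell\geq g$,
condition further on $\F_{t+\ell-h}$. Of the $q^h$ equally likely
continuations of length $h$, at most one ends at $v$, since the union of
two such continuations would contain a cycle of length at most $2h<g$.

Fix $v$, and let $1\leq T_0<T_1<\ldots$ be the successive times at which
$v$ is visited. They are almost surely finite by \eqref{eq:mix}. Apply
\eqref{eq:return} for $\ell<\tau$ and \eqref{eq:mix} for $\ell\geq\tau$,
and use $\sum_{\ell\geq1}e^{-k\ell/n}\leq n/k$, to get
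\[
\E\big[e^{-k(T_{i+1}-T_i)/n}\mid\F_{T_i}\big]
\leq\sum_{\ell\geq1}e^{-k\ell/n}\Pr[X_{T_i+\ell}=v\mid\F_{T_i}]
\leq\frac{\tau q}{(\log n)^2}+\frac2k\leq\frac3k~.
\]
The last step holds because $\tau=O(\log n)$ and $k=o(\log n)$. By
Markov's inequality and successive conditioning,
\[
\Pr[T_k\leq n]\leq e^k\,\E\,e^{-k(T_k-T_0)/n}\leq(3e/k)^k
=n^{-1-\epsilon+o(1)}~.
\]
A union bound over $v$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lower}}]
Put $m=\lfloor n/(2k)\rfloor\geq\tau$ and $\alpha=m/(2n)\geq1/(5k)$. For
$1\leq j\leq k$, let $I_j=\{(2j-1)m+1,\ldots,2jm\}$, and let $Z_j(v)$ be
the number of visits to $v$ during $I_j$. Define
\[
w_j(v)=Z_1(v)\cdots Z_j(v)~,\qquad\mu_j=\frac1n\sum_vw_j(v)~,
\]
with $w_0\equiv1$ and $\mu_0=1$. The point of these weights is that
\begin{equation}\label{eq:additive}
n\mu_j=\sum_{t\in I_j}w_{j-1}(X_t)~.
\end{equation}
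Call $j$ \emph{bad} if
\[
\max_vw_{j-1}(v)\leq2^k~,\qquad\mu_{j-1}\geq\alpha^{j-1}
\qquad\text{and}\qquad\mu_j<\alpha\mu_{j-1}~.
\]
If every vertex is visited fewer than $k$ times, then $\mu_k=0$, and all
the weights are at most $2^k$, because $Z\leq2^Z$. The first $j$ with
$\mu_j<\alpha\mu_{j-1}$ is then bad. So it suffices to show that each $j$
is bad with probability at most $n^{-\epsilon+o(1)}$, uniformly in $j$.

Condition on $\F_{(2j-2)m}$, which determines $w=w_{j-1}$ and
$\mu=\mu_{j-1}$. We may assume that $\max w\leq2^k$ and
$\mu\geq\alpha^k$. For $t\in I_j$, put $Y_t=w(X_t)-\mu$. Then
$|Y_t|\leq2^k$. Since $m\geq\tau$, \eqref{eq:mix} gives $\E|Y_t|\leq3\mu$.
It also gives $|\E[Y_{t'}\mid\F_t]|\leq\mu/n$ when $t'\geq t+\tau$. Hence
$|\E Y_tY_{t'}|$ is at most $3\mu2^k$ for all $t,t'\in I_j$, and at most
$3\mu^2/n$ when $|t-t'|\geq\tau$. Summing,
\[
\E\Big(\sum_{t\in I_j}Y_t\Big)^2\leq6\tau m\mu2^k+\frac{3m^2\mu^2}{n}~.
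\]
By \eqref{eq:additive}, the event $\mu_j<\alpha\mu$ is the event
$\sum_{t\in I_j}Y_t<-m\mu/2$. By Chebyshev's inequality, its probability
is at most
\[
\frac{24\,\tau2^k}{m\mu}+\frac{12}{n}\leq n^{-\epsilon+o(1)}~,
\]
since $\tau2^k=n^{o(1)}$ and $m\mu\geq m(5k)^{-k}=n^{\epsilon-o(1)}$.
This proves the lemma, and with it Theorem \ref{thm:load}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\begin{itemize}
\item The lower bound in Theorem \ref{thm:rate} used only that $|x_k|$ is
at most the $\ell_1$ distance of $X_k$ from the uniform distribution.
Thus, for total variation distance, the second inequality in
\eqref{eq:main} holds with $R^{k+1}/6$ on the right, a bound that does
not involve $n$.

\item The proof of Lemma \ref{lem:lower} applies to any random process on
$n$ states that satisfies \eqref{eq:mix} with $\tau=n^{o(1)}$. Alon and
Lubetzky \cite{AL} asked whether the same lower bound on the maximal load
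holds for the non-backtracking walk on every $d$-regular graph with
$d\geq3$. Lemma \ref{lem:lower} confirms this for expanders of any girth.
Our argument does not cover graphs that mix slowly.
\end{itemize}

\end{document}
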